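\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{A short proof of modified scattering for nonlinear Schr\"odinger
equations with exceptional potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of I.~Naumkin's theorem on sharp decay and
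modified scattering for the one-dimensional cubic Schr\"odinger equation with a
symmetric exceptional potential. The zero-energy resonance factorizes the linear
operator and provides a first-order substitute for $x+it\partial_x$. On odd
functions the commutation error is $1/t$ times a compact operator, and it is
removed by averaging in time. The proof needs no distorted Fourier transform, no
bounds on scattering coefficients, and no dispersive, smoothing or Strichartz
estimates. It also requires less decay of the potential, and no
differentiability.
\end{abstract}

\section{Introduction}\label{S1}

The subject of this note is the large time behavior of small solutions of
\begin{equation}\label{nls}
\left\{
\begin{array}{c}
i\partial_t u=Hu+\lambda|u|^2u,\quad x\in\R,\ t>0,\\
u(0,x)=u_0(x),\quad x\in\R,
\end{array}
\right.
\end{equation}
where $H=-\frac12\partial_x^2+V$, and both the potential $V(x)$ and the constant
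$\lambda$ are real. The physical background of the equation is described in
\cite{Sulem}.

For $V=0$, small localized solutions decay like $t^{-1/2}$ and differ from free
waves by a logarithmic phase. This modified scattering was established by Ozawa
\cite{Ozawa} for the final state problem and by Hayashi and P.~Naumkin \cite{HN}
for the Cauchy problem. Other proofs appear in \cite{LS,KP,IT}. The basic tool is
the operator $J_0=x+it\partial_x$, which commutes with the free equation and acts
on $|u|^2u$ like a derivative.

A potential destroys this commutation. For powers higher than cubic, Cuccagna,
Georgiev and Visciglia \cite{CGV} replaced $J_0$ by operators built from
fractional powers of $H$. The cubic equation was treated by I.~Naumkin
\cite{N16} and by Germain, Pusateri and Rousset \cite{GPR} for generic
potentials, and by Delort \cite{Delort} for even potentials and odd data. The
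potential is called exceptional if $H\varphi=0$ has a nontrivial bounded
solution, and generic otherwise. The theorem that concerns us was proved by
I.~Naumkin \cite{N18}, for symmetric exceptional potentials and data of a
prescribed parity. Later, Chen and Pusateri simplified the method of \cite{GPR}
in \cite{CP1}, and removed the parity assumption on the data in \cite{CP2}. For
exceptional potentials with no symmetry, Polneau \cite{Polneau} obtained almost
global bounds.

The simplest earlier approach that we know, and the closest to ours, is that of
Stewart \cite{Stewart}. He compares $J_0$ with an operator defined through the
distorted Fourier transform, controls the errors by local decay and Strichartz
estimates, and derives the asymptotics with the wave packets of Ifrim and Tataru
\cite{IT}. Like \cite{N18,CP1,CP2}, his proof rests on estimates, at all
energies, for the Jost solutions, the scattering coefficients and their
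derivatives. Our purpose is to prove the theorem of \cite{N18} without this
linear theory. We work with the following class of potentials (the notation is
fixed at the end of this section).

\begin{condition}\label{Cond}
The potential $V\in\bL^\infty\cap\bL^{1,1}\cap\bL^{2,3/2}$ is real, even and
exceptional, and $H$ has no negative eigenvalues.
\end{condition}

\begin{remark}\label{RemCond}
In \cite{N18} the symmetry and spectral assumptions are the same, but
$V\in\bL^{1,3}$, and $\langle x\rangle^2V$ belongs to $W^{1,1}$ on each interval
of a finite partition of $\R$. Such a potential is bounded, and
$\int\langle x\rangle^3V^2dx\le\|V\|_{\bL^\infty}\|V\|_{\bL^{1,3}}$. Hence it
satisfies Condition \ref{Cond}.
\end{remark}

Let $T(k)$ be the transmission coefficient of $V$, and put
\[
M=e^{\frac{ix^2}{2t}},\qquad (\D_t\phi)(x)=(it)^{-\frac12}\phi(x/t).
\]

\begin{theorem}\label{Main}
Let $V$ satisfy Condition \ref{Cond} and let $0<\beta<\frac14$. There are
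$\varepsilon_0,C>0$ with the following property. Let
$\|u_0\|_{\bH^1}+\|u_0\|_{\bH^{0,1}}\le\varepsilon<\varepsilon_0$, where $u_0$ is
odd if $T(0)=1$ and even if $T(0)=-1$. Then \eqref{nls} has a unique solution
$u\in\mathbf C([0,\infty);\bH^1)$, and
\begin{equation}\label{decay}
\|u(t)\|_{\bL^\infty}\le C\varepsilon(1+t)^{-\frac12},\qquad t\ge0.
\end{equation}
Furthermore, there is a unique $w_+\in\bL^\infty$ such that
\begin{equation}\label{asym}
\Big\|u(t)-M\D_t\Big(w_+e^{-i\lambda|w_+|^2\log t}\Big)\Big\|_{\bL^\infty}
\le C\varepsilon t^{\beta-\frac34},\qquad t\ge1.
\end{equation}
\end{theorem}

\begin{remark}
(i) By Remark \ref{RemCond}, this contains the main theorem of \cite{N18}. As in
that paper, $\beta$ is fixed first and may be arbitrarily small.

(ii) We shall prove that the absence of negative eigenvalues forces $T(0)=1$
(Lemma \ref{L1}). So the alternative $T(0)=-1$, which we keep in order to match
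the statement in \cite{N18}, never occurs.

(iii) The integrability assumptions in Condition \ref{Cond} hold if
$|V|\le C\langle x\rangle^{-s}$ with $s>2$, whereas \cite{Stewart} assumes
$V\in\bL^{1,s}$ with $s>2$. On the other hand, \cite{CP2,Stewart} cover unbounded
potentials and less symmetric situations, which we do not treat. Our constants
come from a compactness argument and are not explicit.
\end{remark}

Here is the idea of the proof. The bounded solution $\varphi$ of $H\varphi=0$ has
no zeros, so $H=\frac12A^*A$ with $A=\partial_x-b$ and $b=\varphi'/\varphi$. For
$\tH=\frac12AA^*$ and $J=x+itA$ one has
\[
(i\partial_t-\tH)Ju=J(i\partial_t-H)u+(xb)'u.
\]
An odd function $u$ is recovered from $Ju$ by one integration, with a gain of
$1/t$. Thus the error $(xb)'u$ is $1/t$ times a compact operator applied to $Ju$.
This operator need not be small, but its time average along the flow of $\tH$ is,
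simply because $\tH$ has no eigenvalues. This yields
$\|Ju\|_{\bL^2}\le C\varepsilon t^\beta$, and the proof then ends as it does for
$V=0$.

What is new is this proof of the weighted estimate. Its ingredients are
classical. The passage from $H$ to $\tH$ is the Darboux transformation (see
\cite{DT}), which L\"uhrmann and Schlag \cite{LuS} used to prove modified
scattering near the sine-Gordon kink. The operator $J^*J=2t^2MH\Mb$ is, up to
normalization, the operator $|J_V|^2$ of \cite{CGV}. The smallness of time
averages is the RAGE theorem \cite[Chapter 5]{CFKS}; see \cite{RT} for its use in
linear decay estimates. The change of unknown that exploits it is the usual one
in the method of averaging \cite{SVM}. The last step is the wave packet argument
of \cite{IT}, together with Stewart's observation \cite{Stewart} that the
potential is negligible for packets located in $|x|\ge\sqrt t$. We shift the
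packets so that they always lie in that region.

Section \ref{S2} collects standard facts. In Section \ref{S3} we state three
lemmas and deduce Theorem \ref{Main} from them. The lemmas are proved in Sections
\ref{S4}, \ref{S5} and \ref{S6}, respectively.

We write $\langle x\rangle=(1+x^2)^{1/2}$ and
$\|\phi\|_{\bL^{p,s}}=\|\langle x\rangle^s\phi\|_{\bL^p}$. The usual Sobolev spaces
are denoted by $\bH^r$. We put $\bH^{0,1}=\bL^{2,1}$ and
$\Sigma=\bH^1\cap\bH^{0,1}$, with the sum of the two norms. The symbol $\|\cdot\|$
without a subscript stands for the $\bL^2$ norm or for the operator norm on
$\bL^2$. Constants $C$ depend only on $V$, $\lambda$ and $\beta$.

\section{Basic notions.}\label{S2}

\subsection{The free factorization.}

The operator $J_0=x+it\partial_x=itM\partial_x\Mb$ satisfies
\begin{equation}\label{leibniz}
J_0(|u|^2u)=2|u|^2J_0u-u^2\,\overline{J_0u}.
\end{equation}
For $t\ge1$ we define the profile $w(t,y)$ of $u$ by $u=M\D_tw$. Then
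$J_0u=iM\D_t\partial_yw$, so
\begin{equation}\label{norms}
\|w\|_{\bL^\infty}=t^{\frac12}\|u\|_{\bL^\infty},\qquad
\|\partial_yw\|=\|J_0u\|.
\end{equation}
If $u\in\mathbf C([1,T_1];\Sigma)$ solves the equation in \eqref{nls}, then
$w\in\mathbf C([1,T_1];\bH^1)$, and substitution gives
\begin{equation}\label{weq}
i\partial_tw=-\frac1{2t^2}\partial_y^2w+V(ty)w+\frac\lambda t|w|^2w.
\end{equation}
In particular, $w\in\mathbf C^1([1,T_1];\bH^{-1})$.

\subsection{The linear equation with a potential.}

For $V\in\bL^{1,1}$, the equation $f''=2Vf$ has unique solutions $f_\pm$ that
tend to $1$ as $x\to\pm\infty$. These are the Jost solutions at zero energy
\cite[Lemma 1]{DT}. They are real, and $\varphi:=f_+$ satisfies
\begin{equation}\label{volterra}
\varphi'(x)=-2\int_x^\infty V\varphi\,dx'.
\end{equation}
The potential is exceptional exactly when $f_+$ and $f_-$ are proportional. In
that case \cite{Klaus},
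\begin{equation}\label{T0}
T(0)=\frac{2a}{1+a^2},\qquad a=\lim_{x\to-\infty}\varphi(x).
\end{equation}
We need \eqref{T0} only to interpret the parity hypothesis of Theorem \ref{Main}.

Under Condition \ref{Cond}, $H$ is self-adjoint with domain $\bH^2$, form domain
$\bH^1$ and essential spectrum $[0,\infty)$. Hence $H\ge0$, and $e^{-itH}$ is a
strongly continuous group on $\bH^1$. It is one on $\Sigma$ as well, because
$[x,H]=\partial_x$ gives
\[
xe^{-itH}\phi=e^{-itH}x\phi-i\int_0^te^{-i(t-s)H}\partial_xe^{-isH}\phi\,ds,
\qquad\phi\in\Sigma.
\]
(To justify this formula, commute with the bounded weight
$x\langle x/n\rangle^{-1}$ and let $n\to\infty$.)

\section{Proof of Theorem \ref{Main}.}\label{S3}

From now on $V$ satisfies Condition \ref{Cond} and $\beta\in(0,\frac14)$ is fixed.
The first lemma shows that the data in Theorem \ref{Main} are always odd.

\begin{lemma}\label{L1}
The function $\varphi$ is even and $C^{-1}\le\varphi\le C$. In particular,
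$T(0)=1$.
\end{lemma}

The second lemma is the weighted estimate.

\begin{lemma}\label{L2}
There is $\delta\in(0,1]$, depending only on $V,\lambda,\beta$, with the following
property. If $u\in\mathbf C([1,T_1];\Sigma)$ is an odd solution and
$\|w(t)\|_{\bL^\infty}\le\delta$ on $[1,T_1]$, then
\[
\|\partial_yw(t)\|\le Ct^\beta\|u(1)\|_\Sigma,\qquad1\le t\le T_1.
\]
\end{lemma}

The third lemma reduces \eqref{weq} to an ordinary differential equation. Fix
$\chi\in\mathbf C_0^\infty((1,2))$ with $\chi\ge0$ and $\int\chi=1$, and define the
averaged profile
\[
\gamma(t,y)=\int\chi(z)\,w\big(t,y+zt^{-\frac12}\big)\,dz,\qquad y\ge0.
\]

\begin{lemma}\label{L3}
If $u\in\mathbf C([1,T_1];\Sigma)$ is an odd solution and
$\|w(t)\|_{\bL^\infty}\le1$ on $[1,T_1]$, then for $1\le t\le T_1$ and $y\ge0$,
\[
|w-\gamma|\le Ct^{-\frac14}\|\partial_yw\|,\qquad
\Big|i\partial_t\gamma-\frac\lambda t|\gamma|^2\gamma\Big|
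\le Ct^{-\frac54}\|\partial_yw\|.
\]
\end{lemma}

We take these lemmas for granted in the present section. The local theory is
standard (cf.\ \cite{Cazenave}).

\begin{proposition}\label{Local}
Let $u_0$ be odd, with $\|u_0\|_\Sigma\le\varepsilon$ and $\varepsilon$ small. Then
\eqref{nls} has an odd maximal solution $u\in\mathbf C([0,T_{\max});\Sigma)$, which
is unique among solutions continuous in $\bH^1$. Moreover, $T_{\max}>1$ and
$\|u(t)\|_\Sigma\le C\varepsilon$ on $[0,1]$. If $\|u(t)\|_{\bL^\infty}$ is bounded
on $[0,T_{\max})$, then $T_{\max}=\infty$.
\end{proposition}

\begin{proof}
On both $\bH^1$ and $\Sigma$, the group $e^{-itH}$ is strongly continuous, and the
map $u\mapsto|u|^2u$ has Lipschitz constant at most $Cr^2$ on the ball of radius
$r$. The contraction principle, applied to Duhamel's formula, gives existence,
uniqueness and the bound on $[0,1]$. Since $-u(t,-x)$ solves the same problem, $u$
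is odd. The last assertion follows from
$\||u|^2u\|_\Sigma\le C\|u\|_{\bL^\infty}^2\|u\|_\Sigma$ and Gronwall's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
By Lemma \ref{L1}, $u_0$ is odd. Let $u$ be given by Proposition \ref{Local}, and
suppose that $\|w(t)\|_{\bL^\infty}\le\delta$ on $[1,T_1]$, where $T_1<T_{\max}$.
Lemmas \ref{L2} and \ref{L3} give, for $1\le t\le T_1$ and $y\ge0$,
\begin{equation}\label{ode}
|w-\gamma|\le C\varepsilon t^{\beta-\frac14},\qquad
i\partial_t\gamma=\frac\lambda t|\gamma|^2\gamma
+O\big(\varepsilon t^{\beta-\frac54}\big).
\end{equation}
Thus $\gamma\exp\big(i\lambda\int_1^t|\gamma|^2s^{-1}ds\big)$ has time derivative
$O(\varepsilon t^{\beta-5/4})$. Its modulus is $|\gamma|$, so
\begin{equation}\label{modulus}
\big|\,|\gamma(t,y)|-|\gamma(s,y)|\,\big|\le C\varepsilon s^{\beta-\frac14},
\qquad1\le s\le t\le T_1.
\end{equation}
Since $|\gamma(1,y)|\le\|w(1)\|_{\bL^\infty}\le C\varepsilon$ and $w$ is odd, we
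obtain $\|w(t)\|_{\bL^\infty}\le C\varepsilon$ on $[1,T_1]$, with $C$ independent
of $T_1$. Choose $\varepsilon_0$ so that $C\varepsilon_0<\delta$ in both of these
bounds. By continuity, $\|w(t)\|_{\bL^\infty}\le C\varepsilon$ on the whole of
$[1,T_{\max})$. By \eqref{norms} and Proposition \ref{Local}, $T_{\max}=\infty$ and
\eqref{decay} holds. Also, \eqref{ode} and \eqref{modulus} hold for all times.

By \eqref{modulus}, $|\gamma(t,y)|=m(y)+O(\varepsilon t^{\beta-1/4})$ for some
$m(y)\in[0,C\varepsilon]$. Inserting this in \eqref{ode}, we find
\[
\partial_t\big(\gamma e^{i\lambda m^2\log t}\big)
=O\big(\varepsilon t^{\beta-\frac54}\big).
\]
Therefore $\gamma e^{i\lambda m^2\log t}=w_+(y)+O(\varepsilon t^{\beta-1/4})$ for
some $w_+(y)$, and $|w_+|=m$. Together with \eqref{ode}, this gives
\[
w(t,y)=w_+(y)e^{-i\lambda|w_+(y)|^2\log t}+O\big(\varepsilon t^{\beta-\frac14}\big),
\]
uniformly in $y\ge0$. If $w_+$ is extended as an odd function, the formula holds
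on $\R$. Applying $M\D_t$, we get \eqref{asym}. Finally, \eqref{asym} determines
first $|w_+|=\lim_{t\to\infty}|w|$ and then
$w_+=\lim_{t\to\infty}we^{i\lambda|w_+|^2\log t}$, so $w_+$ is unique.
\end{proof}

\section{The Jost solution at zero energy.}\label{S4}

\begin{proof}[Proof of Lemma \ref{L1}]
We first show that $\varphi$ has no zeros, a classical fact of oscillation theory.
Since $H\ge0$, the form $Q(f,g)=\int(f'g'+2Vfg)\,dx$ is nonnegative on real
functions in $\bH^1$. Suppose that $\varphi(x_0)=0$. Take real
$\eta,g\in\mathbf C_0^\infty(\R)$ with $\eta=1$ near $0$ and $g(x_0)=1$. Put
$\psi_n(x)=\eta(x/n)\varphi(x)$ for $x>x_0$ and $\psi_n(x)=0$ otherwise. Then
$\psi_n\in\bH^1$. Integrating by parts and using $\varphi''=2V\varphi$, we get for
large $n$
\[
Q(\psi_n,\psi_n)=n^{-2}\int_{x_0}^\infty\eta'(x/n)^2\varphi^2dx=O(n^{-1}),\qquad
Q(\psi_n,g)=-\varphi'(x_0).
\]
The Cauchy--Schwarz inequality for $Q$ forces $\varphi'(x_0)=0$. Then
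$\varphi\equiv0$, a contradiction. Hence $\varphi>0$.

As $V$ is even and exceptional, $\varphi(-x)=f_-(x)$ is a multiple of $\varphi(x)$.
Evaluation at $x=0$ shows that $\varphi$ is even. So $\varphi\to1$ at both ends of
the line. This gives the two bounds and, by \eqref{T0}, $T(0)=1$.
\end{proof}

We may now define
\[
b=\frac{\varphi'}\varphi,\qquad q=(xb)',\qquad
A=\partial_x-b=\varphi\,\partial_x\,\varphi^{-1},\qquad
A^*=-\partial_x-b=-\varphi^{-1}\partial_x\,\varphi.
\]
Since $b'+b^2=2V$, we have
\begin{equation}\label{darboux}
H=\tfrac12A^*A,\qquad
\tH:=\tfrac12AA^*=H-b'=-\tfrac12\partial_x^2+\widetilde V,\qquad
\widetilde V=b^2-V.
\end{equation}

\begin{proposition}\label{Partner}
We have $b,b'\in\bL^\infty$ and $|x|^{1/2}b,\,|x|^{1/2}q\in\bL^2$. The operator
$\tH$ is self-adjoint with domain $\bH^2$ and has no eigenvalues.
\end{proposition}

\begin{proof}
By \eqref{volterra} and Lemma \ref{L1}, $|b(x)|\le C\int_{|x|}^\infty|V|\,dx'$. As
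$V\in\bL^{1,1}$, this gives $b\in\bL^1$ and $\langle x\rangle b\in\bL^\infty$, and so
$|x|^{1/2}b\in\bL^2$. Next, $b'=2V-b^2$ is bounded, and
\[
|q|=|b-xb^2+2xV|\le C|b|+2|xV|.
\]
Since $V\in\bL^{2,3/2}$, it follows that $|x|^{1/2}q\in\bL^2$.

The potential $\widetilde V$ belongs to $\bL^1\cap\bL^\infty$, so $\tH$ is
self-adjoint on $\bH^2$. Let $\tH f=Ef$ with $f\in\bH^2$. Then
$2E\|f\|^2=\|A^*f\|^2$. If $E\le0$, then $A^*f=0$, so $\varphi f$ is constant and
$f=0$. If $E>0$, the function $G=|f'|^2+2E|f|^2$ satisfies
\[
|G'|=4\big|\widetilde V\operatorname{Re}(\bar ff')\big|
\le2E^{-\frac12}|\widetilde V|\,G.
\]
By Gronwall's inequality, $\sup G$ is at most a constant multiple of $\inf G$. But
$G$ is integrable, so $\inf G=0$, and again $f=0$.
\end{proof}

\section{Weighted estimate for the operator $J$.}\label{S5}

We shall use the following form of the RAGE theorem. Its well-known proof is
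included for completeness.

\begin{lemma}\label{Rage}
Let $L$ be a self-adjoint operator on $\bL^2$ without eigenvalues, and let $K$ be
compact. Then
\[
\Big\|\frac1\tau\int_0^\tau e^{isL}Ke^{-isL}ds\Big\|\to0
\quad\text{as }\tau\to\infty.
\]
\end{lemma}

\begin{proof}
The average has norm at most $\|K\|$. By density of the finite rank operators and
polarization, we may assume that $K=(\cdot,f)f$. Let $\mu$ be the spectral measure
of $f$. The squared Hilbert--Schmidt norm of the average equals
\[
\frac1{\tau^2}\int_0^\tau\!\!\int_0^\tau\big|(e^{i(s-r)L}f,f)\big|^2ds\,dr
=\iint\Big|\frac1\tau\int_0^\tau e^{is(E-E')}ds\Big|^2d\mu(E)\,d\mu(E').
\]
By dominated convergence this tends to $(\mu\otimes\mu)\{E=E'\}$, which is zero
because $\mu$ has no atoms.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L2}]
Put
\[
J=x+itA=J_0-itb,\qquad h=Ju\in\mathbf C([1,T_1];\bL^2).
\]

\emph{Step 1. The equation for $h$.} By \eqref{darboux},
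\[
\tH Au=AHu,\qquad \tH(xu)=xHu-\partial_xu-xb'u.
\]
These identities hold in the sense of distributions for $u\in\bH^1$, since
multiplication by $b\in W^{1,\infty}$ is bounded on $\bH^1$ and on $\bH^{-1}$. As
$u\in\mathbf C^1([1,T_1];\bH^{-1})$, we get
\begin{equation}\label{heq}
(i\partial_t-\tH)h=J(i\partial_t-H)u-Au+\partial_xu+xb'u=\lambda J(|u|^2u)+qu.
\end{equation}
The right-hand side is continuous in $t$ with values in $\bL^2$, because
$|q|\le C\langle x\rangle$. Hence $g=e^{it\tH}h$ belongs to
$\mathbf C^1([1,T_1];\bL^2)$, and
\begin{equation}\label{geq}
\partial_tg=-ie^{it\tH}\big(qu+\lambda J(|u|^2u)\big).
\end{equation}

\emph{Step 2. The right-hand side in terms of $h$.} We have
$h=itM\varphi\,\partial_x(\Mb u/\varphi)$ and $u(t,0)=0$. Therefore
\begin{equation}\label{inverse}
u=\frac{M\varphi}{it}\int_0^x\frac{\Mb h}\varphi\,dx',\qquad\text{and so}\qquad
t|u(t,x)|\le C|x|^{\frac12}\|h\|.
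\end{equation}
By Proposition \ref{Partner}, $\|tbu\|\le C\|h\|$. Using \eqref{leibniz} and
\eqref{norms}, we deduce
\begin{equation}\label{cubic}
\|\partial_yw\|=\|J_0u\|\le C\|h\|,\qquad
\|J(|u|^2u)\|\le\|u\|_{\bL^\infty}^2\big(3\|J_0u\|+\|tbu\|\big)
\le\frac{C\delta^2}t\|h\|.
\end{equation}
We fix $\delta\in(0,1]$ so that $|\lambda|C\delta^2\le\beta/8$ for the last
constant $C$.

Formula \eqref{inverse} also shows that
\[
-iqu=\frac1tMK\Mb h,\qquad\text{where}\qquad
(Kf)(x)=-q(x)\varphi(x)\int_0^x\frac{f(x')}{\varphi(x')}\,dx'.
\]
The operator $K$ does not depend on $t$. It is a Hilbert--Schmidt operator, since
the integral of the square of its kernel is at most $C\int|x|q^2dx<\infty$.
Conjugation by $M$ multiplies the kernel by $e^{i(x^2-x'^2)/2t}$. So, by dominated
convergence in the Hilbert--Schmidt norm,
\[
\rho(t):=\|MK\Mb-K\|\to0\quad\text{as }t\to\infty.
\]
With the notation $K_t=e^{it\tH}Ke^{-it\tH}$, equation \eqref{geq} now gives
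\begin{equation}\label{key}
\|t\partial_tg-K_tg\|\le\Big(\frac\beta8+\rho(t)\Big)\|g\|.
\end{equation}
In particular $\|t\partial_tg\|\le C\|g\|$, as $\rho\le2\|K\|$.

\emph{Step 3. Averaging.} By Proposition \ref{Partner} and Lemma \ref{Rage}, we can
fix $\tau>0$ so that
\[
N_t=\frac1\tau\int_t^{t+\tau}K_s\,ds=e^{it\tH}N_0e^{-it\tH}
\]
has norm at most $\beta/8$ for all $t$. The operators
\[
B_t=\frac1\tau\int_t^{t+\tau}(t+\tau-s)K_s\,ds
\]
satisfy $\|B_t\|\le\tau\|K\|$ and $\partial_tB_t=N_t-K_t$. Put $p=g+t^{-1}B_tg$.
Then
\[
t\partial_tp=(t\partial_tg-K_tg)+N_tg+t^{-1}B_t(t\partial_tg-g),
\]
and \eqref{key} yields
\[
\|t\partial_tp\|\le\Big(\frac\beta4+\rho(t)+\frac Ct\Big)\|g\|.
\]
Choose $t_0\ge1$ so that $\rho(t)+C/t\le\beta/4$ and $\tau\|K\|/t\le\frac12$ for
$t\ge t_0$. This choice does not depend on $u$ or $T_1$. For $t\ge t_0$ we have
$\frac12\|g\|\le\|p\|\le\frac32\|g\|$, and hence $\|t\partial_tp\|\le\beta\|p\|$. We
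apply Gronwall's inequality to $g$ for $t\le t_0$, using
$\|t\partial_tg\|\le C\|g\|$, and to $p$ for $t\ge t_0$. This gives
\[
\|h(t)\|=\|g(t)\|\le Ct^\beta\|h(1)\|\le Ct^\beta\|u(1)\|_\Sigma,
\qquad1\le t\le T_1.
\]
The lemma follows from the first estimate in \eqref{cubic}.
\end{proof}

\section{Estimates for the averaged profile $\gamma$.}\label{S6}

\begin{proof}[Proof of Lemma \ref{L3}]
Write $y_z=y+zt^{-1/2}$. The inequality
\begin{equation}\label{holder}
|w(t,y')-w(t,y'')|\le|y'-y''|^{\frac12}\|\partial_yw\|
\end{equation}
implies
\begin{equation}\label{close}
|w(t,y_z)-\gamma(t,y)|\le Ct^{-\frac14}\|\partial_yw\|,\qquad0\le z\le2.
\end{equation}
The case $z=0$ is the first assertion.

Note that $\gamma(t,y)$ is the pairing of $w(t)$ with the test function
$\sqrt t\,\chi(\sqrt t(\cdot-y))$. So $\gamma$ is continuously differentiable in $t$,
and we may use \eqref{weq}. After one integration by parts in $z$, we obtain
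\[
i\partial_t\gamma-\frac\lambda t|\gamma|^2\gamma=I_1+I_2+I_3,
\]
where
\begin{align*}
I_1&=\frac1{2t^{3/2}}\int\big(\chi'(z)-iz\chi(z)\big)(\partial_yw)(t,y_z)\,dz,\\
I_2&=\int\chi(z)V(ty_z)\,w(t,y_z)\,dz,\\
I_3&=\frac\lambda t\int\chi(z)
\big((|w|^2w)(t,y_z)-(|\gamma|^2\gamma)(t,y)\big)\,dz.
\end{align*}
The function $z\mapsto(\partial_yw)(t,y_z)$ has $\bL^2$ norm
$t^{1/4}\|\partial_yw\|$, so $|I_1|\le Ct^{-5/4}\|\partial_yw\|$. The same bound holds
for $I_3$, by \eqref{close} and $|w|,|\gamma|\le1$. In $I_2$ we change variables to
$x=ty_z=ty+\sqrt t\,z$. Here $x\ge\sqrt t$, because $y\ge0$ and $z\ge1$. Since
$w(t,0)=0$, \eqref{holder} gives $|w(t,x/t)|\le(x/t)^{1/2}\|\partial_yw\|$. Hence
\[
|I_2|\le\frac Ct\|\partial_yw\|\int_{\sqrt t}^\infty x^{\frac12}|V(x)|\,dx
\le Ct^{-\frac54}\|V\|_{\bL^{1,1}}\|\partial_yw\|.
\]
This proves the second assertion.
\end{proof}

\end{document}
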